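\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\theenumi}{(\roman{enumi})}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\cO{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\Pp{\mathfrak{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}

\title[A short descent for Hilbert's Tenth Problem]
   {A short descent for Hilbert's Tenth Problem \\ over rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

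\begin{abstract}
We give a short proof that Hilbert's Tenth Problem is undecidable over the
ring of integers of any number field. Mazur and Rubin proved this assuming a
conjecture on Shafarevich-Tate groups, and later authors replaced the
conjecture by a theorem on linear patterns of primes. We keep the three-term
case of that theorem, and replace the study of Selmer groups by a direct
argument with the Hilbert symbol. The same argument gives, unconditionally,
an elliptic curve of rank one over both fields of any cyclic extension of
prime degree.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{intro}

In this paper we give a short proof of the following theorem. We write
$\cO_K$ for the ring of integers of a number field $K$.

\begin{thm}
\label{h10}
If $K$ is a number field, then $\Z$ is diophantine over $\cO_K$.
Consequently no algorithm decides whether a polynomial equation over $\cO_K$
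has a solution in $\cO_K$.
\end{thm}

Mazur and Rubin \cite[Theorem 1.2]{MR} proved this under the conjecture that,
for elliptic curves over number fields, the $2$-torsion of the
Shafarevich-Tate group has even dimension. Using work of Poonen and
Shlapentokh, they deduced it from the next statement, which they obtained
under the same conjecture \cite[Theorem 1.13]{MR}. We assume no conjecture
in either theorem.

\begin{thm}
\label{stable}
For every cyclic extension of number fields $L/K$ whose degree is prime,
some elliptic curve $E/K$ satisfies $\rk(E(K)) = \rk(E(L)) = 1$.
\end{thm}

Only the quadratic case of Theorem \ref{stable} is needed for
Theorem \ref{h10}. We have not found an unconditional proof of the odd degree
case in the literature.

\subsection{Earlier proofs}
Theorem \ref{h10} was first proved unconditionally by Koymans and Pagano
\cite{KP}, and independently by Alp\"oge, Bhargava, Ho, and Shnidman
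\cite{ABHS}. Zywina \cite{Z1} then proved the quadratic case of
Theorem \ref{stable}. Each of these proofs has three parts: a theorem on
prime values of linear forms, a descent producing a positive rank that does
not grow in a quadratic extension, and a known reduction of Theorem \ref{h10}
to that rank statement. The main work of each paper is the descent.

Koymans and Pagano follow the full $2$-Selmer group through a sequence of
twists, and need four linear forms to be prime. The shortest of the three
proofs, \cite{ABHS}, needs three forms. It uses the Jacobians of
$y^2 = x^\ell+n$ over a cyclotomic extension, Weil restriction, and a theorem
of Yu \cite{Yu} on twists with trivial Selmer group, which rests on the
methods of \cite{MR}. Zywina also needs three forms. He computes
$2$-isogeny Selmer groups using Tate's algorithm, Cassels' formula for the
ratio of their orders, and several successive sets of auxiliary primes.
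(The recent preprint \cite{BB} announces a diophantine definition of $\Z$ in
the field $K$ itself, by much deeper methods.)

Our descent uses no Selmer groups, reduction types, or duality theorems. Apart
from the classical rank formula \eqref{rank}, it needs only the Hilbert
symbol and the Chebotarev theorem for one multiquadratic extension. The other
two parts of the proof are quoted, as in the papers above. They are Kai's
theorem for three primes in arithmetic progression (Theorem \ref{kai}), and the
definability theorems of Poonen and Denef (Theorem \ref{logic}). We do not
reprove the results of \cite{MR} on the twists of a prescribed curve.

\subsection{Remarks on the proof}
The closest earlier work is \cite{Z1}. From it we take the curves
$$
y^2 = x\bigl((x+t)^2-t^3\bigr)
$$
(written there in other coordinates), their point $(-t,t^2)$, and the plan of
a $2$-isogeny descent at a value of $t$ made from three primes. The use of an
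inert prime in the numerator of $t$ to separate the curve from its twist is
also Zywina's, and an auxiliary prime much like the prime $w$ of
\S\ref{quadratic} occurs in his proof. Killing descent classes at primes
chosen by the Chebotarev theorem is the method of \cite{MR}.

What is new is the choice of local conditions, and the descent that it allows.
The troublesome primes are those above $2$, those ramified in $L$, and
those needed to generate the class group. In \cite{Z1} the local descent
groups at these primes are left undetermined, and are compensated for
afterwards. We take $t$ close to $1$ at all of them, and close to $0$ at some
auxiliary primes. The $2$-isogeny exchanges $t$ and $1-t$, so a single lemma,
valid even above $2$, makes one of the two local descent groups trivial at
each of these primes. It does so for the curve and its twist at once.
Hilbert reciprocity then shows that a global descent class is determined by
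its orders modulo $2$ at two primes.

\subsection{Plan of the paper}
The local computations are in \S\ref{local}, and the descent is in
\S\ref{global}. In \S\ref{quadratic} we choose $t$, and in \S\ref{h10sect}
we deduce Theorem \ref{h10}. Extensions of odd degree are treated in
\S\ref{odd}.

\section{Local conditions}
\label{local}

From now on $K$ is a number field, and a \emph{prime} of $K$ is a finite
place. The Hilbert symbol $(a,b)_v$ is $1$ if $a$ is a norm from
$K_v(\sqrt{b})$, and $-1$ otherwise. It is a nondegenerate symmetric pairing
on $K_v^\times/(K_v^\times)^2$, and $(-a,a)_v = 1$. If $v \nmid 2\infty$ and
$u$ is a unit at $v$, then $(u,b)_v = -1$ exactly when $u$ is a nonsquare in
$K_v$ and $\ord_v(b)$ is odd. Hilbert reciprocity says that
$\prod_v (a,b)_v = 1$ for $a,b \in K^\times$.

\begin{defn}
Let $k$ be $K$ or one of its completions. For $c,s \in k^\times$ with
$s \ne 1$, define the elliptic curve
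$$
E_{c,s} : y^2 = x\bigl((x-c)^2-c^2s\bigr) = x\bigl(x^2-2cx+c^2(1-s)\bigr).
$$
Its quadratic twist by $d \in k^\times$ is $E_{dc,s}$. Let $W_{c,s}(k)$ be
the image of the usual descent homomorphism
$E_{c,s}(k) \to k^\times/(k^\times)^2$, which sends $(x,y)$ to $x$ if
$x \ne 0$, and sends $(0,0)$ to $1-s$.
\end{defn}

The quotient of $E_{c,s}$ by the point $(0,0)$ of order $2$ is $E_{-2c,1-s}$.
On $K$-points, this isogeny and its dual have cokernels $W_{-2c,1-s}(K)$ and
$W_{c,s}(K)$ (see \cite[Proposition X.4.9]{Sil}). Both kernels have order $2$,
and the composite is multiplication by $2$. Since
$|\mathrm{coker}|/|\ker|$ is multiplicative, we get the classical formula
\begin{equation}
\label{rank}
\rk(E_{c,s}(K)) = \dim_{\F_2}W_{c,s}(K) + \dim_{\F_2}W_{-2c,1-s}(K) - 2.
\end{equation}

\begin{lem}
\label{easy}
\begin{enumerate}
\item
If $v \nmid 2\infty$, and $c$ and $1-s$ are units at $v$, then every class in
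$W_{c,s}(K_v)$ has even order at $v$.
\item
If $v$ is complex, or if $v$ is real and $s<0$, then $W_{c,s}(K_v) = 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the curve as $y^2 = xf(x)$. In (i), $\ord_v(f(x))$ is $0$ if
$\ord_v(x)>0$, and is $2\ord_v(x)$ if $\ord_v(x)<0$. So $\ord_v(x)$ is even
at every point with $x \ne 0$. In the real case of (ii), $f(x)$ and $1-s$
are positive.
\end{proof}

\begin{defn}
For each prime $v$ fix $\epsilon_v \in (0,1]$ such that
$1+z \in (K_v^\times)^2$ whenever $|z|_v < \epsilon_v$, taking
$\epsilon_v = 1$ if $v \nmid 2$. Call $s \in K_v^\times$ \emph{small} if
$|s|_v < \epsilon_v^3$. For $v \nmid 2$ this just means that $\ord_v(s)>0$.
\end{defn}

\begin{lem}[Criterion for triviality of the local condition]
\label{small}
Suppose $v$ is a prime and $s \in K_v^\times$ is small. Then
$W_{c,s}(K_v) \subset \{1,c\}$. If in addition $c$ is a square or
$(c,s)_v = -1$, then $W_{c,s}(K_v) = 1$.
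\end{lem}

\begin{proof}
The image $1-s$ of $(0,0)$ is a square. Given a point $(x,y)$ with
$x \ne 0$, write $x = c(1+z)$, so that
$$
y^2 = c^2x(z^2-s).
$$
If $|z|_v \ge \epsilon_v$, then $z^2-s = z^2(1-s/z^2)$ is a nonzero square,
so $x$ is a square. If $|z|_v < \epsilon_v$, then $x$ has the same square
class as $c$. In this second case $(c,s)_v = 1$, because either $s$ is a
square, or $z^2-s$ is a nonzero norm from $K_v(\sqrt{s})$ in the square class
of $c$. Both assertions follow.
\end{proof}

For $v \nmid 2$, statements of this kind are familiar; compare
\cite[Lemma 3.3]{Z2}.

\section{Computing the rank}
\label{global}

\begin{defn}
Call a finite set $A$ of places of $K$ \emph{admissible} if it contains every
$v \mid 2\infty$ and the ring $\cO_A$ of $A$-integers is a principal ideal
domain. Admissible sets exist, and remain admissible when finitely many primes
are added. For such an $A$, the finite group
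$$
U_A := \cO_A^\times/(\cO_A^\times)^2
$$
is the subgroup of $K^\times/(K^\times)^2$ of classes with even order at every
prime outside $A$. For a prime $v \notin A$, let $\chi_v : U_A \to \{\pm1\}$
be the quadratic residue character at $v$. A finite set $B$ of primes outside
$A$ is \emph{dual to $A$} if $(\chi_v)_{v \in B}$ is an $\F_2$-basis of
$\Hom(U_A,\{\pm1\})$.
\end{defn}

\begin{lem}
\label{dual}
Suppose $A$ is admissible, $B$ is dual to $A$, and $\xi \in K^\times$ has even
order at every prime outside $A \cup B$. If $\xi$ is a square at every place
of $B$, or at every place of $A$, then $\xi$ is a square in $K$.
\end{lem}

\begin{proof}
In the first case the class of $\xi$ lies in $U_A$ and is killed by $\chi_v$
for every $v \in B$, so it is trivial.

In the second case, Hilbert reciprocity gives
$$
1 = \prod_v (u,\xi)_v = \prod_{v \in B}\chi_v(u)^{\ord_v(\xi)}
\quad\text{for every $u \in \cO_A^\times$.}
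$$
The $\chi_v$ are independent, so all the exponents are even, and we may assume
that $\xi \in \cO_A^\times$. For $v \in B$, let $\pi$ generate the
corresponding prime ideal of $\cO_A$. The symbol $(\xi,\pi)$ is trivial at
every place other than $v$, so it is trivial at $v$. Thus $\xi$ is a square at
$v$, and we are in the first case.
\end{proof}

\begin{prop}
\label{descent}
Suppose $A$ is admissible, $B$ is dual to $A$, $\p \in B$, and $\fr$ is a prime
outside $A \cup B$. Suppose $d \in \cO_A^\times$ and $t \in K - \{0,1\}$
satisfy:
\begin{enumerate}
\item
$t$ and $1-t$ are units outside $A \cup B \cup \{\fr\}$, $\ord_\p(t) = 1$,
and $\ord_\fr(t) = -1$,
\item
$t>1$ at every real place,
\item
at every prime $v \in A$, $1-t$ is small, and either $2d$ is a square or
$(2d,1-t)_v = -1$,
\item
at every $v \in B - \{\p\}$, $t$ is small and $-dt$ is a square.
\end{enumerate}
Then
$$
\rk(E_{-dt,t}(K)) =
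\begin{cases}
1 & \text{if $d = 1$}, \\
0 & \text{if $\chi_\p(d) = -1$}.
\end{cases}
$$
\end{prop}

\begin{proof}
Put $W := W_{-dt,t}(K)$ and $W' := W_{2dt,1-t}(K)$. By (i) and
Lemma \ref{easy}(i), the classes in both groups have even order outside
$A \cup B \cup \{\fr\}$.

By (iii), $t$ is a square at every prime of $A$. Hence (ii), (iii), and
Lemmas \ref{easy}(ii) and \ref{small} show that every class in $W'$ is a square
at all places of $A$. By Lemma \ref{dual}, $\ord_\fr : W' \to \Z/2\Z$ is
injective. Since $t \in W'$, we have $\dim_{\F_2}W' = 1$.

By (iv) and Lemma \ref{small}, every class in $W$ is a square at all primes of
$B - \{\p\}$, and lies in $\{1,-dt\}$ at $\p$. In particular it is a square at
$\p$ if its order there is even. By Lemma \ref{dual},
$$
(\ord_\p,\ord_\fr) : W \longrightarrow (\Z/2\Z)^2
$$
is injective. It sends $1-t \in W$ to $(0,1)$. If $d = 1$, the point
$(-t,t^2)$ gives the class $-t \in W$, which is sent to $(1,1)$, so
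$\dim_{\F_2}W = 2$. If $\chi_\p(d) = -1$, then
$(-dt,t)_\p = (d,t)_\p = -1$. By Lemma \ref{small} every class in $W$ is then
a square at $\p$, so $\dim_{\F_2}W = 1$. Now apply \eqref{rank}.
\end{proof}

\section{Proof of Theorem \ref{stable} for quadratic extensions}
\label{quadratic}

We need the following case of \cite[Proposition 13.2]{Kai}. It is the case
used in \cite[\S1.2]{Z1}. Kai's result allows any number of linear forms, but
three-term patterns are within reach of the classical circle method
(see \cite[\S3]{ABHS}).

\begin{thm}[Kai]
\label{kai}
Suppose $\Sigma$ is admissible, and $\Omega_v \subset K_v^2$ is a nonempty open
set for each prime $v \in \Sigma$. Then there are $a,b \in \cO_\Sigma$ such
that
\begin{itemize}
\item
$a-b$, $a$, and $a+b$ generate distinct nonzero prime ideals of $\cO_\Sigma$,
\item
$(a,b) \in \Omega_v$ for every prime $v \in \Sigma$,
\item
$0<a<b$ at every real place.
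\end{itemize}
\end{thm}

\begin{cor}
\label{three}
Suppose $\Sigma$ is admissible, and $r_v,t_v \in K_v^\times$ are given for each
prime $v \in \Sigma$. Then there are $r,t \in K$, arbitrarily close to
$r_v,t_v$ at these primes, such that $r>0$ and $t>1$ at every real place, and
$$
p := rt, \qquad q := r(1-t), \qquad r
$$
generate distinct nonzero prime ideals $\p$, $\q$, $\fr$ of $\cO_\Sigma$.
\end{cor}

\begin{proof}
Put $r = 2a$ and $t = (a+b)/(2a)$, so that $p = a+b$ and $q = a-b$. This
change of variables is a homeomorphism of $K_v^\times \times K_v$, and
$2 \in \cO_\Sigma^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable} when {$[L:K] = 2$}]
Write $L = K(\sqrt{D})$. Fix a prime $v_0 \nmid 2$ at which $D$ is a nonsquare
unit, and an admissible set $S$ with $v_0 \in S$ and $D \in \cO_S^\times$. By
the Chebotarev theorem for $K(\sqrt{U_S})/K$, every character of $U_S$ equals
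$\chi_v$ for some prime $v \notin S$. So we can choose a finite set $T$ of
primes outside $S$, with a distinguished element $w$, such that
\begin{itemize}
\item
$\chi_w$ is trivial on $U_S$,
\item
$(\chi_v)_{v \in T - \{w\}}$ is a basis of
$\{\chi \in \Hom(U_S,\{\pm1\}) : \chi(D) = 1\}$.
\end{itemize}
In particular $D$ is a square at every prime of $T$.

Apply Corollary \ref{three} with $\Sigma := S \cup T$, imposing the following
open conditions.
\begin{itemize}
\item[(a)]
At each prime $v \in S$, $1-t$ is small, and $(2d,1-t)_v = -1$ for each
$d \in \{1,D\}$ such that $2d$ is a nonsquare in $K_v$.
\item[(b)]
At each $v \in T$, $-t$ is a small square.
\item[(c)]
The element $r$ is a uniformizer at $v_0$, a nonsquare unit at $w$, and a
square unit at the other primes of $\Sigma$.
\end{itemize}
Condition (a) can be met in $K_v$ because the Hilbert symbol is nondegenerate,
$K_v^\times$ is not a union of two proper subgroups, and every square class
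contains small elements. Put
$$
A := S \cup \{\q\}, \qquad B := T \cup \{\p\}.
$$

We first show that $\chi_\p(D) = -1$. The symbol $(D,p)_v$ is trivial at the
infinite places because $p$ is totally positive, at $T$ because $D$ is a square
there, and outside $\Sigma \cup \{\p\}$ because $D$ and $p$ are units. At a
prime $v \in S$ the element $t$ is a square, so $(D,p)_v = (D,r)_v$. By (c)
this is $-1$ exactly when $v = v_0$. Hilbert reciprocity now gives
$\chi_\p(D) = (D,p)_\p = -1$.

It follows that the $\chi_v$ with $v \in B - \{w\}$ restrict to a basis of
$\Hom(U_S,\{\pm1\})$. By (b) and (c), $q = r(1-t)$ is a unit at every prime of
$T$, so $U_A = U_S \times \langle q \rangle$. They also show that
$\chi_w(q) = -1$. Since $\chi_w$ is trivial on $U_S$, we conclude that $B$ is
dual to $A$.

The hypotheses of Proposition \ref{descent} now hold for both $d = 1$ and
$d = D$. Indeed, (i) and (ii) come from Corollary \ref{three}, and (iv) from
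(b). Hypothesis (iii) holds at the primes of $S$ by (a), and at $\q$ because
$2d$ is a unit and $1-t$ is a uniformizer there. So $E := E_{-t,t}$ has rank
$1$ over $K$, and its twist $E_{-Dt,t}$ has rank $0$. The rank of $E(L)$ is
the sum of these two ranks.
\end{proof}

\section{Proof of Theorem \ref{h10}}
\label{h10sect}

The deduction in this section is known. It is Shlapentokh's variant
\cite[Theorem 4.8]{MRS} of the argument of Poonen and Shlapentokh given in
\cite[\S8]{MR}, and its formal steps go back to \cite{DL}.

A subset of a ring $R$ is \emph{diophantine over $R$} if it is the projection,
to one coordinate, of the set of solutions in $R$ of a finite system of
polynomial equations over $R$. For $R = \cO_K$ one equation suffices: if
$D \in \cO_K$ is a nonsquare, then $f = g = 0$ is equivalent to
$f^2-Dg^2 = 0$.

\begin{thm}
\label{logic}
Suppose $K \subset L$ are number fields.
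\begin{enumerate}
\item
\textup{(Poonen \cite[Theorem 1]{Po})}
If some elliptic curve over $K$ has rank $1$ over both $K$ and $L$, then
$\cO_K$ is diophantine over $\cO_L$.
\item
\textup{(Denef \cite{De})}
If $K$ is totally real, then $\Z$ is diophantine over $\cO_K$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{h10}]
Let $M$ be a finite Galois extension of $\Q$ containing $K$. For each
embedding $\iota : M \to \C$, the field $M_\iota := \iota^{-1}(\R)$ satisfies
$[M:M_\iota] \le 2$. By \S\ref{quadratic} and Theorem \ref{logic}(i), each
$\cO_{M_\iota}$ is diophantine over $\cO_M$. So is their intersection, which
is the ring of integers of the totally real field
$M_0 := \bigcap_\iota M_\iota$. Take the definition of $\Z$ over $\cO_{M_0}$
given by Theorem \ref{logic}(ii), and add equations over $\cO_M$ that force
each of its variables into $\cO_{M_0}$. The result defines $\Z$ over $\cO_M$.

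Now write each auxiliary variable as an $\cO_K$-linear combination of fixed
generators of the $\cO_K$-module $\cO_M$, expand the equations in a $K$-basis
of $M$, and clear denominators. This defines $\Z$ over $\cO_K$. A decision
algorithm over $\cO_K$ would therefore give one over $\Z$, and by
Matiyasevich's theorem \cite{Ma} there is none.
\end{proof}

\section{Extensions of odd prime degree}
\label{odd}

In this section $L/K$ is cyclic of odd prime degree $\ell$, with group $G$. We
finish the proof of Theorem \ref{stable} by choosing $t \in K$ as in
\S\ref{quadratic} and applying Proposition \ref{descent} over $L$. For a set
$S$ of places of $K$, write $S_L$ for the set of places of $L$ above it. We use
the same letter for an inert prime of $K$ and the prime of $L$ above it. All
local degrees of $L/K$ are odd, so passing from $K_v$ to a completion of $L$
preserves nonsquares and Hilbert symbols.

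Fix a nonsquare $D \in K^\times$, and a prime $v_0 \nmid 2$ that is inert in
the cyclic extension $L(\sqrt{D})/K$ and at which $D$ is a unit. Choose an
admissible set $S$ containing $v_0$ and the primes ramified in $L$, such that
$D \in \cO_S^\times$ and $S_L$ is admissible for $L$. Put
$$
U := U_{S_L}, \qquad X := \Hom(U,\{\pm1\}), \qquad
X_0 := \{\chi \in X : \chi(D) = 1\}.
$$

\begin{lem}
\label{equivariant}
There is a finite set $T$ of primes of $K$ outside $S$, and a prime $w \in T$
inert in $L$, such that $\chi_w$ is trivial on $U$ and
$(\chi_\Pp)_{\Pp \in T_L - \{w\}}$ is a basis of $X_0$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the group of $S_L$-units modulo torsion. Then $U$ is an
extension of $\Lambda/2\Lambda$ by $\F_2$, and Dirichlet's unit theorem gives a
$G$-isomorphism $(\Lambda \oplus \Z) \otimes \R \cong \R[S_L]$. So a generator
of $G$ has the same characteristic polynomial on $U$ as on $\F_2[S_L]$. Since
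$\F_2[G]$ is semisimple, $U \cong \F_2[S_L]$, and by duality
$X \cong \F_2[S_L]$. Cancelling the trivial module $X/X_0 \cong \F_2$ gives
$X_0 \cong \F_2[S_L - \{v_0\}]$. Thus $X_0$ has a basis permuted by $G$.

It is now enough to show that for every $\chi \in X$ there is a prime
$v \notin S$ such that $\Pp \mapsto \chi_\Pp$ maps the primes above $v$
bijectively onto the orbit $G\chi$. We then take one such prime for each orbit
in the basis, and one for the trivial character.

The field $N := L(\sqrt{U})$ is Galois over $K$. Kummer theory identifies
$\Gal(N/L)$ with $X$ as a $G$-module, and identifies the Frobenius of
$\Pp \notin S_L$ with $\chi_\Pp$. If $G$ does not fix $\chi$, take $v$ with
Frobenius conjugate to $\chi$ in $\Gal(N/K)$. Then $v$ splits in $L$, and the
primes above it give the $\ell$ conjugates of $\chi$. If $G$ fixes $\chi$,
choose $\gamma \in \Gal(N/K)$ of order $\ell$, and take $v$ with Frobenius
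conjugate to $\gamma\chi$. Then $v$ is inert in $L$, and the prime above it
has Frobenius $(\gamma\chi)^\ell = \chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable} when {$[L:K]$} is odd]
With $T$ and $w$ as in Lemma \ref{equivariant}, apply Corollary \ref{three} to
$K$ and $\Sigma := S \cup T$. Impose (a), (b), and (c) of \S\ref{quadratic},
together with these further open conditions:
\begin{itemize}
\item
$1-t$ is small at every prime of $S_L$,
\item
$t$ and $1-t$ are $\ell$-th powers at every prime of $\Sigma$,
\item
$r$ is an $\ell$-th power at every prime of $\Sigma - \{v_0\}$.
\end{itemize}
To meet them locally, start with $r_v,t_v$ satisfying (a), (b), and (c).
Replace $1-t_v$ (for $v \in S$), $t_v$ (for $v \in T$), and $r_v$ (for
$v \ne v_0$) by their $\ell^n$-th powers, with $n$ large. This preserves
square classes, and elements close to $1$ are $\ell$-th powers.

For each of $p$, $q$, and $r$, the local Artin symbol for $L/K$ is nontrivial
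at $v_0$ and trivial at the other places of $\Sigma$. By Artin reciprocity,
$\p$, $\q$, and $\fr$ are inert in $L$.

Put $A := S \cup \{\q\}$ and $B := T \cup \{\p\}$. Since $D$ is a square at
the primes of $T_L$, it is a square at those of $T$. The computations of
\S\ref{quadratic} therefore give $\chi_\p(D) = \chi_w(q) = -1$ over $K$, and
hence over $L$. Also $U_{A_L} = U \times \langle q \rangle$, because $\q$ is
inert. So $B_L$ is dual to $A_L$, as before. Hypotheses (i)--(iv) of
Proposition \ref{descent} with $d = 1$ carry over from $K$ to $L$, so
$E := E_{-t,t}$ has rank $1$ over $L$.

Finally, $W_{-t,t}(K)$ contains the independent classes $1-t$ and $-t$, and
$W_{2t,1-t}(K)$ contains the nontrivial class $t$. By \eqref{rank},
$1 \le \rk(E(K)) \le \rk(E(L)) = 1$.
\end{proof}

\begin{rem}
With all of Theorem \ref{stable} in hand, one can prove Theorem \ref{h10}
without Theorem \ref{logic}(ii). As in \cite[\S8]{MR}, one intersects the
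fixed fields of all the cyclic subgroups of $\Gal(M/\Q)$.
\end{rem}

\end{document}
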